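\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{\textbf{Limits of boundaries with prescribed mean curvature:\\ optimal compactness and regularity results}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study varifold limits of boundaries $\p^*E_\ell$ in $\R^{n+1}$ whose mean curvature is prescribed by continuous functions $g_\ell\to g$. Bellettini proved that an $L^q$ bound on the second fundamental forms, $q>1$, prevents hidden boundaries where $g\ne0$. We prove that such a hidden boundary forces the $L^1$ norms to diverge at least like $|\log|E_\ell\triangle E||$, where $E=\lim E_\ell$, and we find the best constant. Compactness therefore holds for $q=1$. This endpoint is also valid for oriented varifolds in Riemannian manifolds, and it fails for $q<1$.

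For $C^2$ boundaries and $g>0$, we show that the singular set of the limit has dimension at most $\max\{n-1,n+2-2q\}$, and that this is attained for every $q\ge1$. Bellettini conjectured the bound $n-2$ for $q=2$. We disprove it for $n\ge3$ even when $g$ is smooth and immersed points count as regular.
\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $\Om\subset\R^{n+1}$ be open. We consider sets $E_\ell,E$ of locally finite perimeter and continuous functions $g_\ell,g$ on $\Om$. Write $M_\ell=\p^*E_\ell$, and let $\nu_\ell$ be the inner unit normal. Our standing assumptions are
\begin{equation}\label{hyp}
\begin{gathered}
g_\ell\to g\text{ in }C^0_{\rm loc},\qquad \chi_{E_\ell}\to\chi_E\text{ in }L^1_{\rm loc},\qquad \sup_\ell\HH^n(M_\ell\cap U)<\infty\ \text{ for }U\subset\subset\Om,\\
\int_{M_\ell}\dv_{M_\ell}X\,d\HH^n=-\int_{M_\ell}g_\ell\,\nu_\ell\cdot X\,d\HH^n\quad\text{for }X\in C^1_c(\Om;\R^{n+1}).
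\end{gathered}
\end{equation}
By Hutchinson's theorem \cite{Hut}, a subsequence converges to an oriented integral varifold. We always pass to such a subsequence. The weight of the limit is
\[
\mu=\HH^n\res\p^*E+2\theta\,\HH^n\res\RR ,
\]
with $\RR$ rectifiable and $\theta$ a positive integer-valued function. The set $\RR$ is the \emph{hidden boundary}. The first variation of the limit is represented by $g\nu_E\HH^n\res\p^*E$, so $g$ prescribes the mean curvature of the limit exactly when $g=0$ a.e.\ on $\RR$.

This can fail: Gro\ss e-Brauckmann's surfaces \cite{GB} have mean curvature $1$ and converge to a double plane. Sch\"atzle \cite{Sch1} described the limits in general, under Sobolev bounds on $g_\ell$. Bellettini \cite{Bel} introduced a weak second fundamental form $W$ for oriented varifolds (see Section \ref{s:sums}), and proved that $g=0$ a.e.\ on $\RR$ if the forms $W^\ell$ are locally bounded in $L^q$ for some $q>1$. Zhang \cite{Zha} extended this to capillary hypersurfaces, again for $q>1$; see \cite{KZ} for further work on this class of varifolds. The argument of \cite{Bel} needs the limit to have integrable curvature, which an $L^1$ bound does not provide.

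Our first result measures how much curvature a hidden boundary requires. We denote by $\|W\|$ the operator norm, that is, the largest modulus of a principal curvature.

\begin{thm}\label{t:log}
Assume \eqref{hyp}, and that each $M_\ell$ has curvature $W^\ell\in L^1_{\rm loc}$ (as is the case if $\p E_\ell$ is $C^2$). Let $U\subset\subset\Om$ be open, and let $d_\ell\to0$ be positive numbers with $|(E_\ell\triangle E)\cap U|\le d_\ell$. Then
\begin{equation}\label{main}
\int_{\RR\cap U}\theta\,|g|\,d\HH^n\ \le\ \liminf_{\ell\to\infty}\frac1{|\log d_\ell|}\int_{M_\ell\cap U}\|W^\ell\|\,d\HH^n .
\end{equation}
\end{thm}

\begin{cor}\label{c:one}
Suppose in addition that $\int_{M_\ell\cap U}\|W^\ell\|=o(|\log d_\ell|)$, for instance that these integrals are bounded. Then, in $U$, we have $\RR\subset\{g=0\}$ up to a null set, and the limit has mean curvature $g\nu_E$ on $\p^*E$ and $0$ on $\RR$. If $\HH^n(\{g=0\})=0$, then $M_\ell\to\p^*E$ in $U$ as varifolds, with multiplicity one.
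\end{cor}

This contains Theorems 1 and 2 of \cite{Bel}. The logarithm and the constant $1$ in \eqref{main} are optimal, by Theorem \ref{t:ex}(a).

The proof does not use the curvature of the limit. Near a hidden boundary, we add the horizontal components of the normals along each vertical line. This gives a vector field $Z$ on $\R^n$ with $|\dv Z|\approx2\theta|g|$, whose derivative is controlled by $W^\ell$. The sheets come in close pairs with opposite orientations, so $|Z|$ is at most about $\sqrt{d_\ell}$ on most of the domain. A logarithmic cut-off in $|Z|$ shows that such a field must have a large derivative.

\medskip
\textit{\textbf{Varifolds that are not boundaries}}. The endpoint $q=1$ also holds in the general setting of \cite[Section 5]{Bel}, which includes two-sided immersions.

\begin{thm}\label{t:gen}
Let $\Om$ be a Riemannian $(n+1)$-manifold and let $g_\ell\to g$ in $C^0_{\rm loc}(\Om)$. Let $V^\ell$ be oriented integral $n$-varifolds with curvature, whose mean curvature is $g_\ell(x)v$ at $V^\ell$-a.e.\ point $(x,v)$ of the unit sphere bundle. Suppose that the measures $(1+|W^\ell|)V^\ell$ are locally uniformly bounded and that $V^\ell\to V$. Then the unoriented varifold associated with $V$ is integral, and its mean curvature is $g(x)v$ at $V$-a.e.\ $(x,v)$.
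\end{thm}

\textit{\textbf{The singular set}}. For $C^2$ boundaries with $q=2$, $g>0$ and $g_\ell\to g$ in $C^{0,1}_{\rm loc}$, it is conjectured in \cite[Section 1]{Bel} that the limit is an embedded $C^{2,\alpha}$ hypersurface outside a set of dimension $n-2$. The estimate obtained there is that the singular set is $\HH^n$-null. We determine the optimal dimension for every $q$.

\begin{thm}\label{t:reg}
Assume \eqref{hyp}, that $g>0$, and that $\p E_\ell=M_\ell$ is an embedded $C^2$ hypersurface. Suppose that $\sup_\ell\int_{M_\ell\cap U}|W^\ell|^q<\infty$ for some $q\ge1$ and all $U\subset\subset\Om$. Then $\p^*E$ is relatively open in $\spt\mu$ and is an embedded $C^{1,\alpha}$ hypersurface ($C^{2,\alpha}$ if $g$ is Lipschitz) for all $\alpha<1$. The set $\Sigma=\spt\mu\setminus\p^*E$ satisfies
\[
\dim_{\HH}\Sigma\le\max\{n-1,\ n+2-2q\}.
\]
\end{thm}

Dimension bounds are known under stability assumptions \cite{BW}, and the bound $n-1$ has recently been announced for all \emph{stationary} integral varifolds in Euclidean space \cite{OAI}. Neither applies here, and for $q<3/2$ the bound $n-1$ is in fact false.

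\begin{thm}\label{t:ex}
There are sequences of smooth embedded boundaries satisfying \eqref{hyp} with the following properties.
\begin{itemize}
\item[(a)] $g\equiv1$, $E=\emptyset$, $\RR$ is a hyperplane and $\theta=1$. Equality holds in \eqref{main} for balls $U$ centred on $\RR$, with $d_\ell=|E_\ell\cap U|$. The forms $W^\ell$ are locally bounded in weak $L^1$, hence in $L^q$ for all $q<1$.
\item[(b)] For any given $q\ge1$, the hypotheses of Theorem \ref{t:reg} hold and $\dim_\HH\Sigma=\max\{n-1,n+2-2q\}$.
\item[(c)] If $n\ge3$: $g_\ell\to g>0$ in $C^\infty_{\rm loc}$, the forms $W^\ell$ are bounded in $L^q$ for every $q<n$, and the points near which $\spt\mu$ is not a properly immersed $C^1$ hypersurface form a set of positive $\HH^{n-1}$ measure.
\end{itemize}
\end{thm}

Read literally, the conjecture already fails for two parallel cylinders that come into contact. The natural repair is to count such touching points as regular, and (c) disproves this version for $n\ge3$. In (a), and in (b) for $q<3/2$, the functions $g_\ell$ are only shown to converge uniformly. We do not know whether Theorem \ref{t:reg} improves for $q<3/2$ when $g$ is Lipschitz.

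\section{Preliminaries}

We write $x=(y,t)\in\R^n\times\R$, $v=(v',v_{n+1})$, $C_r=B^n_r\times(-r,r)$ and $A(p)=p/\sqrt{1+|p|^2}$. If a graph $t=u(y)$ has mean curvature vector $g\nu$, then $\dv A(\nabla u)=\sgn(\nu_{n+1})\,g$. Integrals over hypersurfaces are with respect to $\HH^n$. When $M\cap C_r\subset\{|t|<r/2\}$, we set $M_y=M\cap(\{y\}\times(-r,r))$.

\subsection{Varifolds with bounded mean curvature}

Let $\mu$ be the weight of an integral varifold with $|\vec H|\le h$. By the monotonicity formula, its density is at least $1$ on $\spt\mu$, and supports converge locally in the Hausdorff sense along convergent sequences of such varifolds \cite{Sim}. We use four further facts.

\medskip\noindent\emph{Second order rectifiability} \cite{Men}. Countably many $C^2$ hypersurfaces cover $\mu$-almost everything, and their mean curvatures agree with $\vec H$ at $\mu$-a.e.\ point.

\medskip\noindent\emph{Mean value inequality}. If $x\in\spt\mu$, $h\rho\le1$, and $f\in C^2$ satisfies $h|Df|+|D^2f|\le K$ on $B_\rho(x)$, then
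\begin{equation}\label{mv}
|f(x)|\le C\rho^{-n}\int_{B_\rho(x)}|f|\,d\mu+CK\int_0^\rho s^{1-n}\mu\big(B_s(x)\cap\{f\ne0\}\big)\,ds .
\end{equation}
Indeed, let $\beta\ge0$ be smooth and convex, with $|\beta'|\le1$ and $\beta=0$ near $0$. The weak Laplacian of $\phi=\beta\circ f$ on the varifold is at least $-CK\chi_{\{f\ne0\}}$. The weighted monotonicity formula \cite[\S18]{Sim} then gives $\frac d{ds}\big(e^{hs}s^{-n}\int_{B_s(x)}\phi\,d\mu\big)\ge-CKs^{1-n}\mu(B_s(x)\cap\{f\neq0\})$. Integrate, and let $\beta\to|\cdot|$.

\medskip\noindent\emph{Lipschitz approximation} (Almgren; see \cite[5.4, 5.5]{Bra}). For each integer $Q\ge1$ there are $\tau_0,C>0$ with the following property. Let $\mu=\HH^n\res M$ and suppose that
\begin{equation}\label{flat}
rh\le\tau\le\tau_0,\qquad M\cap B_{8r}\subset\{|t|\le\tau r\},\qquad\Big|\frac{\mu(B_\rho)}{\omega_n\rho^n}-Q\Big|\le\frac14\ \text{ for }r\le\rho\le8r .
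\end{equation}
Let $G$ be the set of $y\in B^n_r$ for which $M_y$ consists of exactly $Q$ points, all with $|\nu_{n+1}|\ge2/3$. Then
\begin{equation}\label{lip}
\int_{M\cap C_r}|\nu'|^2+|B^n_r\setminus G|+\mu\big(C_r\setminus(G\times\R)\big)\le C\tau^2r^n .
\end{equation}
(The first term is the usual tilt estimate. Up to a null set, $G$ contains the set over which $M$ agrees with the $Q$-valued approximation with Lipschitz constant $1$.)

\medskip\noindent\emph{Maximum principle} \cite[Theorem 6.1]{Sch2}. Suppose that $\spt\mu\cap C_r\subset\{|t|<r/2\}$, and let $u(y)$ be the height of the lowest point of $\spt\mu\cap C_r$ over $y$. Assume that for a.e.\ $y$ the component of $\vec H(y,u(y))$ along the upward unit normal is at most $c$. Then $\dv A(\nabla\psi)(y_0)\le c$ whenever $\psi\in C^2$ and $u-\psi$ has a finite local minimum at $y_0$.

\subsection{Sums along vertical lines}\label{s:sums}

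Let $M$ be a reduced boundary with mean curvature $g\nu$. We say that $M$ has curvature $W\in L^1_{\rm loc}$ if it satisfies \cite[Definition 1]{Bel}. By \cite[Proposition 2.2]{Bel}, the matrix $W$ is then symmetric, $W\nu=0$, $\operatorname{tr}W=-g$, and the defining identity reads
\begin{equation}\label{curv}
\int_M\big(P_{ij}D_j\phi+W_{ia}D^*_a\phi+g\nu_i\phi\big)=0\qquad\text{for }\phi\in C^1_c(\Om\times\R^{n+1}).
\end{equation}
Here $P=I-\nu\otimes\nu$, the derivatives $D$ and $D^*$ act on $x$ and $v$, and $\phi$ is evaluated at $(x,\nu(x))$. For a $C^2$ boundary, $W$ is the tangential derivative of $\nu$.

Assume that $C_r\subset\subset\Om$ and $M\cap C_r\subset\{|t|<r/2\}$. Where $\nu_{n+1}\ne0$, let $p=-\nu'/\nu_{n+1}$ be the slope. For $z\in\R^n$ the vector $T_z=(z,p\cdot z)$ is tangent to $M$, and we put
\[
\p_z\phi=T_z\cdot D\phi+(WT_z)\cdot D^*\phi,\qquad \p_i=\p_{e_i}.
\]
The properties of $W$ give
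\begin{equation}\label{alg}
\p_it=p_i,\qquad\sum_{i=1}^n\p_iv_i=-g,\qquad|\p_z(z\cdot v')|\le\frac{\|W\|}{|\nu_{n+1}|}\quad\text{for }|z|=1 .
\end{equation}

\begin{lem}\label{l:sum}
Let $\phi(x,v)$ be $C^1$ and vanish for $|v_{n+1}|\le1/4$. Then $S[\phi](y)=\sum_{x\in M_y}\phi(x,\nu(x))$ belongs to $W^{1,1}(B^n_r)$, and $D_iS[\phi]=S[\p_i\phi]$.
\end{lem}

\begin{proof}
For compactly supported $\psi$, use \eqref{curv} with $\psi v_{n+1}$ and index $i$, then with $\psi v_i$ and index $n+1$, and subtract. Since $W$ is symmetric, we get $\int_M\nu_{n+1}\p_i\psi=0$. Take $\psi=\sgn(v_{n+1})\varphi(y)\phi$ with $\varphi\in C^1_c(B^n_r)$, cut off in $t$ away from $M\cap C_r$. The area formula $\int_{M\cap C_r}|\nu_{n+1}|f=\int S[f]\,dy$ gives the claim.
\end{proof}

Given $Q$, fix a smooth even function $c\ge0$ of $v_{n+1}$ with $c=0$ on $[0,\frac14]$, $c=Q+1$ on $[\frac13,\frac12]$, $c\ge1$ on $[\frac12,\frac23]$ and $c=1$ on $[\frac23,\infty)$. Define
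\[
\zeta=\min\{1,(Q+1-S[c])^+\}.
\]
Then $\zeta=1$ on $G$, and
\begin{equation}\label{zeta}
\int_{B^n_r}|\nabla\zeta|\le C\int_{M\cap C_r\cap\{|\nu_{n+1}|\le2/3\}}\|W\| .
\end{equation}
If $\zeta(y)>0$, then $M_y$ has no point with $\frac13\le|\nu_{n+1}|\le\frac12$, and it has at most $Q$ points with $|\nu_{n+1}|>\frac12$. We call the latter points \emph{flat}, and we write $S'[\phi]$ for the sum over them.

On $\{\zeta>0\}$, the sum $S'[\phi]$ is bounded and equals $S[b\phi]$, where $b$ is a cut-off that is $0$ for $|v_{n+1}|\le\frac13$ and $1$ for $|v_{n+1}|\ge\frac12$. Hence $\zeta F(S'[\phi_1],\dots,S'[\phi_k])\in W^{1,1}$ for $F\in C^1$, and its derivative is given by the product and chain rules with $D_iS'[\phi]=S'[\p_i\phi]$. In particular, $\zeta$ times a double sum $\sum'_{x,\tilde x}\Psi(x,\nu,\tilde x,\tilde\nu)$ over pairs of flat points can be differentiated term by term when $\Psi$ is a polynomial. By approximation, the same holds for $\Psi\in C^1$.

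\section{Proof of Theorem \ref{t:log}}

The following lemma is due to Sch\"atzle \cite{Sch1} under Sobolev bounds on $g_\ell$. We need it for continuous functions.

\begin{lem}\label{l:odd}
Under \eqref{hyp}, $g=0$ a.e.\ on $\RR\cap\p^*E$.
\end{lem}

\begin{proof}
Suppose not. Replacing $(E_\ell,g_\ell)$ by $(\Om\setminus E_\ell,-g_\ell)$ if necessary, we find a point of $\RR\cap\p^*E$, say $0$, with the following properties. We have $g(0)>0$, the density is $Q\ge3$, and $\nu_E(0)=-e_{n+1}$. There is $f\in C^2$ with $f(0)=0$, $\nabla f(0)=0$ and $\Delta f(0)=-g(0)/Q$, such that $\mu(B_r\setminus\operatorname{graph}f)=o(r^n)$. Here we used second order rectifiability and the fact that $\vec H=g\nu_E/(2\theta+1)$ a.e.\ on $\RR\cap\p^*E$.

Let $m(r)$ be the supremum of $|t-f(y)|$ on $\spt\mu\cap B_r$. By \eqref{mv}, $m(r)\le o(1)(m(2r)+r^2)$, and iteration gives $m(r)=o(r^2)$. Fix $\eps>0$ and put $\psi=f-\eps|y|^2$. For small $r$, the function $t-\psi(y)$ has a strict minimum on $\spt\mu\cap\overline{C_r}$ at $0$. It therefore has local minima on $\overline{M_\ell}$ at points tending to $0$.

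For large $\ell$, $M_\ell\cap C_r\subset\{|t|<r/2\}$, and $E_\ell$ contains the bottom part of $C_r$ but not the top part. Also $\HH^n(\overline{M_\ell}\setminus M_\ell)=0$ in $\Om$, where we identify $\overline{M_\ell}$ with the support of the varifold. By one-dimensional slicing \cite[Section 3.11]{AFP}, the inner normal at the lowest point over $y$ points downwards for a.e.\ $y$. So the maximum principle applies with $c=-\inf_{C_r}g_\ell$. Letting $\ell\to\infty$, $r\to0$ and $\eps\to0$, we obtain $-g(0)/Q\le-g(0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:log}]
Write $\lambda=|\log d_\ell|$. We may assume that the right side of \eqref{main} is a finite limit, and that $\lambda^{-1}\|W^\ell\|\HH^n\res M_\ell$ converges to a measure $\kappa$ on $U$. By Lemma \ref{l:odd} and differentiation of measures, it suffices to prove that
\begin{equation}\label{dens}
\liminf_{r\to0}\frac{\kappa(B_r(x_0))}{\omega_nr^n}\ge\theta(x_0)|g(x_0)|
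\end{equation}
at a.e.\ $x_0\in U\cap\RR\setminus\p^*E$ with $g(x_0)\ne0$.

We may thus assume that $x_0=0$, that $\mu$ has tangent plane $\{t=0\}$ with multiplicity $Q=2\theta(0)$, and that $\HH^n(\p^*E\cap B_r)=o(r^n)$. Then $E$ has density $0$ or $1$ at the origin. Passing to complements, we assume that it is $0$. For small $r$ and large $\ell$, \eqref{flat} holds for $M_\ell$ with $\tau=\tau(r)\to0$, and the sets $E$ and $E_\ell$ are negligible in $C_r\cap\{|t|>r/2\}$.

Fix such an $r$ and $\varphi\in C^1_c(B^n_r)$ with $0\le\varphi\le1$. We use the notation of Section \ref{s:sums} for $M_\ell$. With constants that may depend on $r$ and $\varphi$ but not on $\ell$, we have
\begin{equation}\label{L}
L:=\int_{M_\ell\cap C_r}\|W^\ell\|\le C\lambda,\qquad\int|\nabla(\varphi\zeta)|\le C\lambda .
\end{equation}

\emph{Step 1: the sheets come in close pairs.} Put $h=\lambda d_\ell$. For a.e.\ $y\in G$, the slice of $E_\ell\cap C_r$ over $y$ is a union of $Q/2$ intervals with endpoints in $(M_\ell)_y$, and $\nu_{n+1}$ has opposite signs at the two ends of each interval. For a.e.\ $y$ outside the projection of $\p^*E\cap C_r$, the slice of $E$ is negligible. Let $G_1\subset G$ be the set where all the intervals have length at most $h$. By \eqref{lip} and Chebyshev's inequality,
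\[
|B^n_r\setminus G_1|\le o(r^n)+1/\lambda,
\]
where the term $o(r^n)$ does not depend on $\ell$ or $\varphi$.

\emph{Step 2: close sheets are almost parallel.} Let $\beta$ be smooth and nondecreasing, with $|\beta|\le2h$ and $\beta'=1$ on $[-h,h]$. The divergence of the field $\varphi\zeta\sum'_{x,\tilde x}\beta(t-\tilde t)(p-\tilde p)$ has integral zero. By \eqref{alg} and \eqref{L}, this gives
\[
\int\varphi\,\zeta\sum\nolimits'_{|t-\tilde t|\le h}|p-\tilde p|^2\,dy\le Ch\lambda .
\]
Let $G_2\subset G_1$ be the set where the last sum is at most $h\lambda^2$. Then $\int_{G_1\setminus G_2}\varphi\le C/\lambda$. Define
\[
Z=S'[v'] .
\]
Since $\nu'=-\sgn(\nu_{n+1})A(p)$ and $A$ is $1$-Lipschitz, the two ends of each interval almost cancel in $Z$. Precisely,
\[
|Z|\le\delta_1:=Q\lambda\sqrt h\qquad\text{on }G_2 .
\]

\emph{Step 3: the logarithmic cut-off.} Put $\delta_2=\lambda^{-2}$ and $\Lambda=\log(\delta_2/\delta_1)$, so that $\Lambda=\lambda/2-O(\log\lambda)$. Let $\eta(s)$ equal $1$ for $s\le\delta_1$, $\Lambda^{-1}\log(\delta_2/s)$ for $\delta_1\le s\le\delta_2$, and $0$ for $s\ge\delta_2$. On $\{\zeta>0\}$, \eqref{alg} gives
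\[
\dv\big(\eta(|Z|)Z\big)=-\eta(|Z|)\,S'[g_\ell]+e,\qquad|e|\le\Lambda^{-1}S'\Big[\frac{\|W^\ell\|}{|\nu_{n+1}|}\Big].
\]
Here $e=|Z|\eta'(|Z|)S'[\p_z(z\cdot v')]$, with $z=Z(y)/|Z(y)|$ frozen. By the area formula, $\int\zeta|e|\le L/\Lambda$.

We now integrate the divergence of $\varphi\zeta\eta(|Z|)Z$. Since $g_\ell$ has a sign on $C_r$, and $\zeta=\eta=1$ on $G_2$,
\[
Q\inf_{C_r}|g_\ell|\int_{G_2}\varphi\ \le\ \frac L\Lambda+\delta_2\int|\nabla(\varphi\zeta)|\ \le\ \frac L\Lambda+\frac C\lambda .
\]
Let $\ell\to\infty$ and then $\varphi\uparrow1$. We obtain $Q\inf_{C_r}|g|\,(\omega_nr^n-o(r^n))\le2\kappa(\overline{C_r})$. Finally, $\spt\kappa\cap\overline{C_r}\subset\spt\mu\cap\overline{C_r}\subset B_{r+o(r)}$, and \eqref{dens} follows.
\end{proof}

\section{Proof of Theorem \ref{t:reg}}

By Corollary \ref{c:one}, $\mu=\HH^n\res\p^*E$ and $\vec H=g\nu_E$. Allard's theorem and Schauder theory give the regularity of $\p^*E$, and show that $\Sigma$ is the set of points with density greater than $1$. It remains to bound the dimension, and we may assume $1<q\le3/2$.

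Pass to a subsequence such that $|W^\ell|^q\HH^n\res M_\ell$ converges to a Radon measure, now denoted by $\kappa$. Fix $\gamma\in(0,\frac12)$ and put $s=n+2-2q+q\gamma>n-1$. Let $X$ be the set of $x\in\Sigma$ such that some tangent cone at $x$ is a multiple of a hyperplane, and $\kappa(B_r(x))\le r^s$ for all small $r$. The first condition fails on a set of dimension at most $n-1$, by Almgren's stratification \cite{Whi}. The second fails on a set of locally finite $\HH^s$ measure. Since $\gamma$ is arbitrary, it suffices to prove
\[
\dim_\HH X\le n-1 .
\]
In the next three lemmas we fix a point of $X$, take it as the origin, and denote its density by $Q\ge2$.

\subsection{Each sheet almost solves the equation}

Suppose that $r$ and $\tau$ are small, and that
\begin{equation}\label{slab}
r\le\tau,\qquad\spt\mu\cap B_{9r}\subset\{|t|\le\tau r\}.
\end{equation}
For large $\ell$, \eqref{flat} holds for $M_\ell$ with $C\tau$ in place of $\tau$. For $y\in G$ let $u_1(y)<\dots<u_Q(y)$ be the heights of the points of $(M_\ell)_y$, and set $u_j=0$ outside $G$. The sign $\sigma_j$ of $\nu_{n+1}$ at the $j$th point does not depend on $y\in G$, and $\sigma_{j+1}=-\sigma_j$.

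\begin{lem}\label{l:eq}
For large $\ell$ and all $\varphi\in C^2_c(B^n_1)$ with $\|\varphi\|_{C^2}\le1$,
\begin{equation}\label{eq}
\Big|r^{-n-2}\int u_j(y)(\Delta\varphi)(y/r)\,dy-\sigma_jg(0)\int\varphi\Big|\le C(r^\gamma+\tau)\frac\tau r+C\sup_{C_r}|g_\ell-g(0)| .
\end{equation}
\end{lem}

\begin{proof}
As $M_\ell$ is $C^2$, the function $\zeta$ is locally Lipschitz. Over the open set $\{\zeta>0\}$ the flat points form disjoint $C^2$ graphs, and their number is locally constant. Redefine $\zeta$ to be $0$ on the components where this number is not $Q$. On the remaining components we get functions $\tilde u_1<\dots<\tilde u_Q$ that extend $u_j|_G$. They satisfy $|\tilde u_j|\le C\tau r$, $|\nabla\tilde u_j|\le\sqrt3$ and $\dv A(\nabla\tilde u_j)=\sgn(\nu_{n+1})g_\ell$.

By \eqref{lip}, the part of $M_\ell\cap C_r$ where $|\nu_{n+1}|\le2/3$ has area at most $C\tau^2r^n$. So \eqref{zeta} and H\"older's inequality give
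\begin{equation}\label{F}
F:=\int|\nabla\zeta|\le Cr^{s/q}(\tau^2r^n)^{1-1/q}=Cr^{n+\gamma}(\tau/r)^{2-2/q}\le Cr^{n+\gamma}\,\frac\tau r .
\end{equation}
Let $\varphi_r=\varphi(\cdot/r)$. We integrate by parts twice, using $|p-A(p)|\le C|\nu'|^2$ at flat points:
\begin{align*}
\int\zeta\tilde u_j\Delta\varphi_r&=-\int\zeta A(\nabla\tilde u_j)\cdot\nabla\varphi_r+O(\tau F+\tau^2r^{n-1})\\
&=\int\zeta\varphi_r\sgn(\nu_{n+1})g_\ell+O(F+\tau^2r^{n-1}).
\end{align*}
By \eqref{lip}, the set $B^n_r\setminus G$ contributes $O(\tau^2r^{n-1})$ to the first and last integrals. Divide by $r^n$.
\end{proof}

\subsection{Decay of the height}

\begin{lem}\label{l:decay}
There is a hyperplane $\Pi\ni0$ such that, for each $\alpha\in(0,1)$, $\dist(x,\Pi)\le C|x|^{1+\alpha}$ for $x\in\spt\mu$ near $0$.
\end{lem}

\begin{proof}
Let $e(r)$ be the minimum, over hyperplanes $\Pi\ni0$, of $r^{-1}\sup_{\spt\mu\cap B_{9r}}\dist(\cdot,\Pi)$. We claim that there are $\vartheta,\eps\in(0,1)$ such that
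\begin{equation}\label{imp}
r/\eps\le\tau\le\eps\ \text{ and }\ e(r)\le\tau\quad\Longrightarrow\quad e(\vartheta r)\le\vartheta^\alpha\tau .
\end{equation}
Since some tangent cone is planar, we can start from $\tau=\eps$ and a suitable $r$, and iterate. This gives $e(\vartheta^mr)\le\vartheta^{m\alpha}\eps$. By \eqref{lip}, the optimal hyperplanes at consecutive scales differ by $O(\vartheta^{m\alpha})$, and the lemma follows.

Let $\vartheta$ be small, to be fixed below, and suppose that \eqref{imp} fails along sequences with $\tau_k\to0$ and $r_k/\tau_k\to0$. Rotate so that \eqref{slab} holds, and dilate by $1/r_k$. Denote the rescaled limit measure by $\mu_k$. From \eqref{lip} and $1\le|\nu_{n+1}|+|\nu'|^2$ we get $\mu_k(B_1)\le Q\omega_n+C\tau_k^2$. The monotonicity identity is
\[
\int_{B_1}\frac{|x^\perp|^2}{|x|^{n+2}}\,d\mu_k=\mu_k(B_1)-Q\omega_n-\frac1n\int_{B_1}x\cdot\vec H\,(|x|^{-n}-1)\,d\mu_k .
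\]
Here $|x\cdot\vec H|\le Cr_k|x^\perp|$, so Young's inequality gives
\begin{equation}\label{hs}
\int_{B_1}\frac{|x^\perp|^2}{|x|^{n+2}}\,d\mu_k\le C\tau_k^2 .
\end{equation}
Let $N_k$ be the rescaling of $M_{\ell_k}$. We take $\ell_k$ so large that Lemma \ref{l:eq} applies, that \eqref{hs} holds for $N_k$ on $B_{3/4}\setminus B_{1/k}$ with a larger constant, and that $\spt\mu_k\cap B_1$ lies within $\tau_k^2$ of $N_k$.

In the rescaled picture, the functions $\zeta\tilde u_j/\tau_k$ are uniformly bounded. Their gradients are $\zeta\nabla\tilde u_j/\tau_k+O(|\nabla\zeta|)$. The first term is bounded in $L^2$ by \eqref{lip}, and the second tends to $0$ in $L^1$ by \eqref{F}. Also $|B^n_1\setminus G|\to0$. Hence, along a subsequence,
\[
u_j/\tau_k\to w_j\ \text{ in }L^2(B^n_1),\qquad\chi_G\nabla\tilde u_j/\tau_k\rightharpoonup\nabla w_j\ \text{ in }L^2(B^n_1),
\]
where $w_1\le\dots\le w_Q$ are bounded by a fixed constant. Multiplying \eqref{eq} by $r_k/\tau_k$ shows that each $w_j$ is harmonic.

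Following Hardt and Simon \cite{HS}, we pass to the limit in \eqref{hs} and find
\[
\int_{B^n_{1/2}}\frac{|w_j-y\cdot\nabla w_j|^2}{|y|^{n+2}}\,dy<\infty .
\]
Thus $w_j(0)=0$ for all $j$. By the strong maximum principle the $w_j$ all equal one function $w$, and $|w(y)-a\cdot y|\le C|y|^2$ with $a=\nabla w(0)$.

For $f_k=t-\tau_ka\cdot y$, this and \eqref{lip} give $\int_{N_k\cap B_{20\vartheta}}|f_k|\le(C\vartheta^{n+2}+o(1))\tau_k$. By \eqref{mv}, and since $r_k=o(\tau_k)$, we get $|f_k|\le(C\vartheta^2+o(1))\tau_k$ on $N_k\cap B_{10\vartheta}$. Therefore $e(\vartheta r_k)\le(C\vartheta+o(1))\tau_k$, with $C$ independent of $\vartheta$ and of the sequence. If $\vartheta$ was fixed with $C\vartheta<\vartheta^\alpha$, this is a contradiction.
\end{proof}

\subsection{Quadratic separation}

\begin{lem}\label{l:quad}
We have $Q=2$. The measures $\pi_r(Y)=r^{-n-2}|(rY)\setminus E|$ are locally bounded as $r\to0$. Each of their limits has the form $w\,\HH^n\res\Pi$, where $w\ge0$ is a quadratic polynomial on $\Pi$ with $\Delta w=2g(0)$.
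\end{lem}

\begin{proof}
Take $\Pi=\{t=0\}$ and $\alpha\in(1-\gamma,1)$. Then \eqref{slab} holds for all small $r$ with $\tau=Cr^\alpha$. The right side of \eqref{eq} tends to $0$ if we let $\ell\to\infty$ and then $r\to0$.

Fix a small $r_1$. For each $r<r_1$ and all large $\ell$, the functions $u_j$ defined at scale $r$ are the restrictions of those defined at scale $r_1$. Along a subsequence in $\ell$, the signs $\sigma_j$ are constant and $u_{j+1}-u_j$ converges weakly* in $L^\infty(B^n_{r_1})$ to a function $b_j$, with $0\le b_j\le Cr^{1+\alpha}$ on $B^n_r$. By \eqref{eq} and scaling,
\begin{equation}\label{gap}
\lim_{r\to0}\int\frac{b_j(ry)}{r^2}\,\Delta\varphi(y)\,dy=2\sigma_{j+1}g(0)\int\varphi\qquad\text{for all }\varphi\in C^2_c(\R^n).
\end{equation}

Let $\psi\in C^\infty_c(B^n_1)$ be radial and nonnegative, with $\psi(0)>0$, and put $m(r)=\int b_j(ry)\psi(y)\,dy$. The function $\psi(y)-2^n\psi(2y)$ is radial with zero integral, so it equals $\Delta\varphi$ for some $\varphi\in C_c^\infty(B^n_1)$. Moreover $\int\varphi=\frac1{2n}\int|y|^2\Delta\varphi=\frac3{8n}\int|y|^2\psi$. Now \eqref{gap} determines $m(r)-m(r/2)$ up to $o(r^2)$. Since $m(r)\to0$, summing over dyadic scales gives
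\[
m(r)=\Big(\frac{\sigma_{j+1}g(0)}n\int|y|^2\psi+o(1)\Big)r^2 .
\]
As $m\ge0$ and $g(0)>0$, we must have $\sigma_{j+1}=1$ for every $j=1,\dots,Q-1$. The signs alternate, so $Q=2$.

The same formula shows that $r^{-2}b_1(r\,\cdot)$ is bounded in $L^1_{\rm loc}(\R^n)$. By \eqref{gap}, each weak limit is a nonnegative solution of $\Delta w=2g(0)$ on $\R^n$. By Liouville's theorem it is a quadratic polynomial.

Finally, $\sigma_2=1$ means that $C_r\setminus E_\ell$ lies in $\{|t|\le C\tau r\}$, and that its slice over $y\in G$ is the interval between $u_1(y)$ and $u_2(y)$. The part over $B^n_r\setminus G$ has volume at most $C\tau^3r^{n+1}=o(r^{n+2})$. So $\pi_r$ has the same limits as $r^{-2}b_1(r\,\cdot)\HH^n\res\Pi$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:reg}]
By Lemma \ref{l:quad}, $X$ is the union of the sets
\[
X_m=\{x\in X:\ |B_r(x)\setminus E|\le mr^{n+2}\text{ for all }r\le1/m\},\qquad m\in\mathbb N .
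\]
Suppose that $0\in X_m$, that $r_k\to0$, and that $\pi_{r_k}\to w\HH^n\res\Pi$. If $x_k\in X_m$ and $x_k/r_k\to z$, then $z\in\Pi$ by Lemma \ref{l:decay}. Also $\int_{\Pi\cap B_\rho(z)}w\le m\rho^{n+2}$ for all $\rho>0$, so $w(z)=0$. The zero set of a nonnegative quadratic polynomial on $\Pi$ with $\Delta w>0$ lies in an affine $(n-1)$-plane.

Hence, for every $\delta>0$ and $x\in X_m$, there is $r(x,\delta)>0$ such that $X_m\cap B_r(x)$ lies within $\delta r$ of an $(n-1)$-plane whenever $r\le r(x,\delta)$. Split $X_m$ into countably many pieces on which $r(x,\delta)$ is bounded below. The part of a piece that lies in a small ball of radius $r$ centred on it is covered by $C\delta^{1-n}$ balls of radius $4\delta r$ centred on it. Iterating gives $\dim_\HH X_m\le n-1+C/|\log\delta|$. Let $\delta\to0$.
\end{proof}

\section{Riemannian setting: proof of Theorem \ref{t:gen}}

We work locally and embed $\Om$ isometrically in a Euclidean space. Let $P(x,v)$ be the projection onto $T_x\Om\cap v^\perp$. By \cite[Definition 2 and Proposition 5.1]{Bel}, we have $W^\ell=PW^\ell$ and
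\begin{equation}\label{riem}
\int\big(P_{sb}D_s\phi+W^\ell_{ba}D^*_a\phi+(k_b+g_\ell v_b)\phi\big)\,dV^\ell=0\qquad\text{for }\phi\in C^1_c ,
\end{equation}
where $k(x,v)$ is a bounded vector normal to $\Om$.

By Allard's compactness theorem the unoriented limit is integral. By \cite{Men}, $V$ is therefore concentrated on countably many sets $\tilde\Gamma=\{(x,\pm N(x)):x\in\Gamma\}$, where $\Gamma\subset\Om$ is a $C^2$ hypersurface with unit normal $N$. Fix one of them, and extend $N$ to a $C^1$ field tangent to $\Om$. As in \cite[Section 3]{Bel}, we use $N$ to build test functions. We may assume that $(1+|W^\ell|)V^\ell$ converges to a Radon measure $\Lambda$.

Take $\phi=\beta N_b$ in \eqref{riem}, with $\beta\in C^1_c$, sum over $b$, and let $\ell\to\infty$. With $f=P_{sb}D_sN_b+g\,v\cdot N$, we obtain
\[
\Big|\int\beta f\,dV\Big|\le\int|PN|\,\big(|D\beta|+|D^*\beta|\big)\,d\Lambda .
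\]
By Besicovitch's theorem, $V$-a.e.\ $z\in\tilde\Gamma$ satisfies $\Lambda(B_r(z)\setminus\tilde\Gamma)=o(V(B_r(z)))$. Also, for $V$-a.e.\ $z$, we have $V(B_{2r}(z))\le CV(B_r(z))$ along a sequence $r\to0$. Fix such a point, and let $\beta$ be a standard cut-off between $B_r(z)$ and $B_{2r}(z)$. The function $PN$ is Lipschitz and vanishes on $\tilde\Gamma$, so the right side is at most $C\Lambda(B_{2r}(z)\setminus\tilde\Gamma)=o(V(B_r(z)))$. As $f$ is continuous, $f(z)=0$.

On $\tilde\Gamma$ we have $f=(gv-\vec H_\Gamma)\cdot N$, where $\vec H_\Gamma$ is the mean curvature of $\Gamma$ in $\Om$. Thus $g(x)v=\vec H_\Gamma(x)$ for $V$-a.e.\ $(x,v)\in\tilde\Gamma$. In particular, $g(x)v$ agrees $V$-a.e.\ with a function of $x$ alone. The first variation of the limit is $Y\mapsto-\int g\,v\cdot Y\,dV$, so this function is its mean curvature. \qed

\section{Examples: proof of Theorem \ref{t:ex}}

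\subsection{Rows of necks}

For (a) and (b) we take $n=2$; products with $\R^{n-2}$ give the general case. We construct sets $\{|t|<u(y)\}$, where $u$ is defined outside a family of small discs, and we define $g$ by $g=-\dv A(\nabla u)$. As in doubling constructions (see \cite{Kap}), necks replace the logarithmic poles of a solution of the linearised equation. We identify $\R^2$ with $\mathbb C$ and write $r=|y|$.

\medskip\noindent\emph{One row.} For small $\eps>0$ put
\[
\lambda=\log(1/\eps),\qquad\delta=\eps\lambda^{-1/2},\qquad\rho=\eps\delta,\qquad\text{so that }\rho/\delta^2=\lambda^{1/2}.
\]
Let $\xi(r)=\rho/r-r/2$, and let $r_*=\rho(1+O(\rho))$ solve $\xi(r_*)=1$. For $r_*\le r\le\delta$ set $u_0(r)=\int_{r_*}^r\xi(1-\xi^2)^{-1/2}$. Then $\dv A(\nabla u_0)=-1$, and the graphs of $\pm u_0$ form a smooth neck of a Delaunay surface, on which $\|W\|=\rho/r^2+1/2$. Define $h$ and $e(r)$ by
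\[
u_0=\rho\log(2r/\delta)-r^2/4+h+e(r),\qquad e(\delta)=0 .
\]
Then $h=\rho\lambda+O(\rho)$, and $|e^{(k)}|\le C\rho^3r^{-2-k}$ for $2\rho\le r\le\delta$ and $k\le2$. Next let
\[
u_1(y)=\rho\log|2\sinh(y/\delta)|-y_1^2/2+h .
\]
This function has period $i\pi\delta$, and $\Delta u_1=-1$ away from the poles. For $r\le\delta$ we have $u_1-u_0=R-e$, where
\[
R=\rho\log\Big|\frac{\sinh(y/\delta)}{y/\delta}\Big|+\frac{y_2^2-y_1^2}4
\]
is harmonic and $|D^kR|\le C\lambda^{1/2}r^{2-k}$ for $k\le2$.

Choose a radial cut-off $\chi$, equal to $0$ for $r\le\eps^{4/3}$ and to $1$ for $r\ge\eps^{7/6}$, with $r^k|D^k\chi|\le C/\lambda$ for $k=1,2$. Set $u=u_0+\chi(u_1-u_0)$ in the disc of radius $\delta$ about $0$, repeat this periodically, and set $u=u_1$ outside these discs. For $\eps^{4/3}\le r\le\delta$,
\[
|\Delta u+1|+|\nabla u|^2|D^2u|\le C\lambda^{-1/2}+C\rho^3r^{-4}\le C\lambda^{-1/2}.
\]
Outside the discs, $u_1$ differs from $h+\eps|y_1|-y_1^2/2$ by a harmonic function whose $k$th derivatives are $O(\rho\delta^{-k}e^{-2|y_1|/\delta})$. We cut off this difference in $\eps/4\le|y_1|\le\eps/3$, which changes $\Delta u$ by $O(\lambda^{-1/2})$. Outside the discs the nonlinear terms are $O(\eps^2\lambda^{1/2})$.

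We have built a row of necks over the strip $|y_1|\le\eps/2$, with $|g-1|\le C\lambda^{-1/2}$. Near the holes $g=1$, and we extend it by $1$ inside them. Since $h=\rho\lambda+O(\rho)$, we have $0<u\le C\eps^2\lambda^{1/2}$ away from the waists, so the surface is embedded.

\medskip\noindent\emph{Joining rows.} Let $f:\R\to(0,f_0]$ be $1$-Lipschitz with positive infimum, where $f_0$ is a small constant. Define a small function $\eps(s)$ by $\eps\log(1/\eps)=f$. Put $a_0=-2$, $\eps_j=\eps(a_j)$ and $a_{j+1}=a_j+2\eps_j$. We place a row with parameter $\eps_j$ along $y_1=a_j$, and work in $\Om=\{y_1>-1\}$. Since $|\eps'|\le C/\lambda$,
\[
\eps_{j+1}-\eps_j=O(\eps_j/\lambda_j),\qquad h_{j+1}-h_j=O(\eps_j^2\lambda_j^{-1/2}).
\]
On $[a_j,a_{j+1}]$, the parabolas coming from the two rows differ by the affine function $h_{j+1}-h_j+(\eps_{j+1}-\eps_j)(a_{j+1}-y_1)$. We interpolate between them on the middle third of the interval. This gives a smooth embedded boundary with
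\begin{equation}\label{gex}
|g-1|\le C\lambda(y_1)^{-1/2}.
\end{equation}
With fixed cut-off profiles, $\nabla g$ is bounded wherever $\eps(y_1)$ is bounded below.

To each neck we associate a cell of size $2\eps\times\pi\delta$, of area $2\pi\rho$. In the disc of radius $\delta$ we have $\|W\|=\rho/r^2+O(\lambda^{1/2})\le C\rho/r^2$. The area element there is $(1+O(\rho^2/r^2))\,dy$ for $r\ge2\rho$, and the part with $r\le2\rho$ has area $O(\rho^2)$. Outside the disc, $\|W\|\le C(1+\lambda^{1/2}e^{-2|y_1-a_j|/\delta})$, whose integral over the cell is $O(\rho)$. Counting both sheets, the surface over a cell has area $(2+o(1))\,2\pi\rho$ and satisfies
\begin{equation}\label{cell}
\int\|W\|=2\pi\rho\,(2\lambda+O(1)),\qquad\|W\|\le C/\rho,\qquad\sup_{s>0}s\,\HH^2(\{\|W\|>s\})\le C\rho .
\end{equation}

\begin{proof}[Proof of (a)]
Take constant functions $f=f_\ell\to0$. Then $g_\ell\to1$ uniformly, and the surfaces converge to the double plane $\{t=0\}$. The enclosed volume per unit area is comparable to $\eps^2\lambda^{1/2}$, so $|\log d_\ell|=(2+o(1))\lambda$. Now \eqref{cell} gives both the equality in \eqref{main} and the weak $L^1$ bound.
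\end{proof}

\begin{proof}[Proof of (b)]
For $q\ge3/2$, take two disjoint parallel unit cylinders $\mathbb S^1\times\R^{n-1}$ whose distance tends to $0$.

For $1\le q<3/2$, put $\beta=3-2q\in(0,1]$. Let $K\subset[0,1]$ be the symmetric Cantor set whose $2^k$ intervals of generation $k$ have length $l_k$, where $2^kl_k^\beta=(k+1)^{-5}$. It is a null set of Hausdorff dimension $\beta$. We apply the construction with
\[
f_\ell=\min\{f_0,\ \dist(\cdot,K)+1/\ell\}.
\]
By \eqref{gex} and the gradient bound away from $\{y_1\in K\}$, a subsequence of $g_\ell$ converges locally uniformly to a continuous $g\ge1/2$. By \eqref{cell}, the integral of $\|W^\ell\|^q$ per unit area is at most $C\rho^{1-q}\lambda\le Cf_\ell^{\beta-1}|\log f_\ell|^3$. This is locally integrable uniformly in $\ell$, because the gaps of $K$ contribute at most
\[
C\sum_k2^kl_k^\beta(k+1)^3<\infty .
\]

If $y_1\in K$, then over the disc of radius $r$ about $y$ both sheets have height $O(r^2)$ for large $\ell$, and the holes occupy a fraction $o(1)$ of the disc as $r\to0$. So $\mu$ has density at least $2$ at $(y,0)$. In dimension $n$, $\Sigma$ therefore contains $K\times\R^{n-1}\times\{0\}$, which has dimension $n+2-2q$. Theorem \ref{t:reg} gives the reverse inequality.
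\end{proof}

\subsection{Necks between touching cylinders}

Let $n\ge3$ and $u_0(y)=1-\sqrt{1-y_1^2}$. In $\Om=(-\frac12,\frac12)^{n+1}$, the set $\{|t|>u_0\}$ is bounded by two cylinders with mean curvature $1$ that touch along $\{y_1=t=0\}$.

The next lemma is proved by the weighted catenoid argument of \cite{KP}. It closely parallels the neck construction of De Lellis, Hirsch, Lihn and Spolaor \cite{DHLS}, who obtained immersed minimal necks accumulating at a point in a smooth metric. Here the sign of $u_0$ keeps the necks embedded.

\begin{lem}\label{l:neck}
For each small $r_0$ and all sufficiently small $\rho$, there is a smooth embedded hypersurface in $B^n_{r_0}\times\R$, symmetric in $t$ and with mean curvature $1$, with the following properties. Over $|y|\le5\rho$ it is a small perturbation of a catenoid of waist $\rho$. Over $4\rho\le|y|<r_0$ it is given by $|t|=u_\rho(y)$, where $0<u_\rho-u_0\le C\rho$. Its area is at most $Cr_0^n$, and $|W|\le C(1+\rho^{n-1}|y|^{-n})$. As $\rho\to0$, $u_\rho\to u_0$ smoothly on compact subsets of $B^n_{r_0}\setminus\{0\}$.
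\end{lem}

\begin{proof}
Let $\mathcal C=\{|t|=c(r)\}$ be the catenoid, where $r=|y|\ge1$, $c(1)=0$ and $c'=(r^{2n-2}-1)^{-1/2}$. Note that $0<c(\infty)<\infty$. Orient $\mathcal C$ by the normal $\nu$ that points upwards on the upper end. Fix a field $N$ on $\mathcal C$ that respects its symmetries, with $N\cdot\nu>0$ and $N=\sgn(t)e_{n+1}$ for $r\ge3$.

Let $H(f)$ be the scalar mean curvature of $\{x+f(x)N(x)\}$. Its linearisation at $0$ is $Lf=J((N\cdot\nu)f)$, where $J=\Delta_{\mathcal C}+|W|^2$. We consider only functions invariant under $y\mapsto-y$ and under $t\mapsto-t$. Let $\|f\|_{k,b}$ be the supremum over $R\ge1$ of $R^{-b}$ times the scale-invariant $C^{k,1/2}$ norm of $f$ on $\{R\le r\le2R\}$.

We claim that $L$, acting from $\|\cdot\|_{2,1/2}$ to $\|\cdot\|_{0,-3/2}$, has a bounded right inverse. The weight $1/2$ is not an indicial root. So $L$ is Fredholm, and its cokernel corresponds to invariant Jacobi fields that are $O(r^{3/2-n})$ (see \cite{Bar,KP}). Expand such a field in spherical harmonics, which must have even degree. The component of degree $0$ is a multiple of $x\cdot\nu$, which tends to $c(\infty)\ne0$, so it vanishes. A component of degree $k\ge2$ decays like $r^{2-n-k}$. Dividing it by $r^{1-n}$, the positive profile of the Jacobi field of degree $1$, and applying the maximum principle shows that it vanishes too. This proves the claim.

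Let $f_0=\rho^{-1}u_0(\rho y)$ for $4\le r\le2r_0/\rho$, cut off so that it vanishes for $r\le3$ and for $r\ge3r_0/\rho$. Then $\|f_0\|_{2,1}\le Cr_0$. For $4\le r\le2r_0/\rho$,
\[
H(f_0)-\rho=\dv\big(A(\nabla c+\nabla f_0)-A(\nabla c)-A(\nabla f_0)\big)=O(\rho r^{1-n}),
\]
because $\nabla c=O(r^{1-n})$ and $\nabla f_0=O(\rho r)$, with corresponding bounds on derivatives. For $r\le4$ the error is $O(\rho)$. Let $e$ be $H(f_0)-\rho$, cut off between $r=r_0/\rho$ and $r=2r_0/\rho$. Then $\|e\|_{0,-3/2}\le C\rho$.

By scaling, the map $w\mapsto H(f_0+w)-H(f_0)-Lw$ has Lipschitz constant at most $C(r_0+\|w\|_{2,1/2})$ between the two norms. For small $r_0$, the contraction principle gives $w$ with $\|w\|_{2,1/2}\le C\rho$ and $H(f_0+w)=H(f_0)-e$. The right side equals $\rho$ for $r\le r_0/\rho$.

Dilating by $\rho$, we obtain mean curvature $1$, and $u_\rho-u_0=\rho\,(c+w)(y/\rho)$. Since $|w|\le C\rho r^{1/2}\le C\rho^{1/2}$ in this range, $0<u_\rho-u_0\le C\rho$. The other assertions follow from the bounds on $f_0$ and $w$ and from elliptic regularity.
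\end{proof}

\begin{proof}[Proof of (c)]
Let $K$ be a compact, nowhere dense subset of $\{y_1=0\}\cap B^n_{1/4}$ with $\HH^{n-1}(K)>0$. Choose small, pairwise disjoint closed balls $\overline{B^n_{r_j}(p_j)}$ that avoid $K$, with centres $p_j\in\{y_1=0\}$ accumulating exactly on $K$. Let $\chi_j$ be a cut-off supported in $B^n_{r_j}(p_j)$ and equal to $1$ on $B^n_{r_j/2}(p_j)$.

Over the $j$th ball we insert the neck of Lemma \ref{l:neck}, replacing $u_0$ by $u_0+\chi_j\,(u_{\rho_j}(\cdot-p_j)-u_0)$. The mean curvature changes only where $\nabla\chi_j\neq0$. We choose $\rho_j\le\min\{2^{-j},\dist(B^n_{r_j}(p_j),K)^2\}$ so small that this change, as a function of $y$, has $C^j$ norm at most $2^{-j-2}$. The sum of $1$ and all these changes is a smooth function $g\ge1/2$.

To define $E_\ell$, insert the first $\ell$ necks and add $\eta_\ell(1-\sum_{j\le\ell}\chi_j)$ to the height function, with $\eta_\ell>0$. The height is then positive away from the waists, so $\p E_\ell$ is smooth and embedded. If $\eta_\ell\to0$ fast enough, the mean curvatures $g_\ell$ converge smoothly to $g$. The areas are bounded, and for $1\le q<n$,
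\[
\int_{M_\ell}|W^\ell|^q\le C+C\sum_j\big(r_j^n+\rho_j^{n-q}|\log\rho_j|\big)<\infty .
\]

The limit contains all the necks. For $p\in K$, its support lies in $\{|t|\le C|y-p|^2\}$, so every $C^1$ sheet of it through $(p,0)$ is horizontal there. But the waists accumulate at $(p,0)$, and their tangent planes are vertical. Hence $\spt\mu$ is not a finite union of $C^1$ sheets near any point of $K\times\{0\}$.
\end{proof}

\end{document}
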